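\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\Cthree}{\mathsf{C}^3}
\newcommand{\cN}{\mathcal{N}}

\title{Groups without Abelian Normal Subgroups\\ Have Bounded Weisfeiler--Leman Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the descriptive complexity of finite groups without Abelian normal subgroups. Grochow \& Levet showed that a constant number of pebbles identifies these groups in Hella's $2$-ary bijective game, and asked for their dimension under the ordinary ($1$-ary) Weisfeiler--Leman algorithm. The best previous bound for groups of order $n$ was $O(\log\log n)$, due to Brachter and, without counting, to Grochow, Johnson, \& Levet.

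Our main result is that this dimension is bounded by an absolute constant, even without counting: each such group is identified by a first-order sentence with $O(1)$ variables and quantifier depth $O(\log n)$. Isomorphism testing for these groups is therefore in $\mathsf{AC}^1$, improving on $\mathsf{AC}^3$. The key ingredient is a theorem about arbitrary graphs: every finite graph has a vertex coloring with $O(1)$ colors under which it is identified by $2$-dimensional Weisfeiler--Leman.
\end{abstract}

\section{Introduction}

A basic measure in descriptive complexity is the number of variables that a sentence needs in order to describe a finite structure up to isomorphism. When counting quantifiers are allowed, this is essentially the dimension at which the Weisfeiler--Leman (WL) algorithm identifies the structure. It is also the number of pebbles that Spoiler needs in a bijective pebble game \cite{IL90,CFI92,Hel96}. For graphs, it can be linear in the number of vertices \cite{CFI92}. Brachter \& Schweitzer \cite{BS20} carried this framework over to finite groups, where pebbling a generating set gives the bound $O(\log n)$ for groups of order $n$.

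We consider groups with no nontrivial Abelian normal subgroup, called \emph{semisimple} or \emph{Fitting-free}. The quotient of any finite group by its solvable radical is of this kind. Isomorphism of semisimple groups can be decided in polynomial time, by an algorithm that relies on permutation group machinery \cite{BCGQ11,BCQ12}. It is natural to ask whether combinatorial refinement already suffices.

Grochow \& Levet \cite{GL25} proved that $7$ pebbles and $7$ rounds identify semisimple groups in the $2$-ary game of Hella's hierarchy \cite{Hel89,Hel96}. That game is strong enough to decide \textsc{Graph Isomorphism} in one round, and it has no known polynomial-time implementation on groups. They asked for the ordinary WL dimension of semisimple groups \cite[\S5]{GL25}. Brachter \cite{Bra23} proved that it is $O(\log\log n)$, and Grochow, Johnson, \& Levet \cite{GJL25} obtained the same bound without counting.

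\medskip\noindent\textbf{Main Results.} We show that the dimension is bounded, and that neither $2$-ary quantifiers nor counting is needed.

\begin{thm}\label{thm:main}
Every semisimple group $G$ of order $n\ge2$ is identified among finite groups by a first-order sentence with $O(1)$ variables and quantifier depth $O(\log n)$. The implied constants are absolute. In particular, if $H\not\cong G$ is any finite group, then Spoiler wins the count-free pebble game on $G$ and $H$, and hence the $1$-ary bijective game, with $O(1)$ pebbles and $O(\log n)$ rounds.
\end{thm}

This answers the question of Grochow \& Levet up to the value of the constant, which we do not optimize. Compared with their theorem, we play a much weaker game, at the cost of a larger constant and more rounds. In the count-free game the number of rounds has to grow: $\Omega(\log\log n)$ are necessary (Proposition~\ref{prop:lower}). We do not close the gap between this and $O(\log n)$.

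Theorem~\ref{thm:main} also improves the $\mathsf{AC}^3$ isomorphism test of \cite{GJL25}.

\begin{cor}\label{cor:ac}
Given the multiplication tables of two groups $G$ and $H$, one can decide in uniform $\mathsf{AC}^1$ whether $G$ is semisimple and isomorphic to $H$.
\end{cor}

The main tool is a statement that does not mention groups.

\begin{thm}\label{thm:graphs}
Every finite graph, and more generally every finite edge-colored directed graph, has a vertex coloring with fewer than $2^{124}$ colors such that the colored graph is identified by $2$-dimensional WL.
\end{thm}

\noindent\textbf{Methods.} The socle of $G$ is a product of $k\le\log_2 n$ simple groups, and one pebble on the socle marks a subset of the factors. Naming all the factors in binary takes about $\log k$ subsets, which is the order of the previous bounds. With $O(1)$ pebbles we have only $O(1)$ bits per factor, too few to name them all in general.

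Theorem~\ref{thm:graphs} shows that $O(1)$ bits per vertex suffice to identify a graph nonetheless. In any graph that WL does not already split into singletons, we can spend $O(1)$ bits on some of the vertices so as to group \emph{all of those vertices} into blocks of size at least two, each of which is linearly ordered or consists of twins. We contract the blocks and recurse. Since a block has at least two vertices, it has room for the bits that the recursion asks of it.

We then reduce groups to graphs. With $O(1)$ pebbles we introduce coordinates inside each minimal normal subgroup. With $O(1)$ more we single out a generating set of $G$, whose action is recorded by an edge-colored graph on the minimal normal subgroups.

\medskip\noindent\textbf{Further Related Work.} WL on groups has been developed in \cite{BS20,BS22,GL26}, among others. In particular, Brachter \& Schweitzer \cite{BS22} showed that constant-dimensional WL determines the isomorphism type of the socle. Grohe \& Verbitsky \cite{GV06} introduced the use of logarithmic-round WL for parallel isomorphism testing.

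Several of our steps adapt known ideas. Pebbling the products of generators of all the simple factors comes from \cite{GL25}. Counting the vertices that distinguish a pair in a coherent configuration goes back to Babai \cite{Bab81}, and separating vertices by degree statistics to Babai, Erd\H{o}s, \& Selkow \cite{BES80}. Our rank argument is the one behind Fisher's inequality, which Babai also uses together with twins in \cite{Bab16}. Breaking the symmetry of a permutation group with few colors, level by level along a chain of block systems, is a classical theme \cite{CNS84,Ser97,Dol00}; see \cite{Bab21} for combinatorial versions. There the aim is a small automorphism group, whereas we need the colored object to be identified by a logic. Finally, our generating set is a strong generating set in the sense of Sims \cite{Sim70}, chosen by analogy with the information sets in Babai's algorithm for code equivalence \cite{BCGQ11}.

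\section{Preliminaries}

\subsection{Groups}

All groups and structures are finite, and groups act on the right. The \emph{socle} $\Soc(G)$ is generated by the minimal normal subgroups of $G$. If $G$ is semisimple, then $\Soc(G)$ has trivial centralizer and is a direct product of non-Abelian simple groups, its \emph{factors}. The group $G$ permutes the factors by conjugation, and its minimal normal subgroups are the products of the orbits.

We use the following results. The first two depend on the Classification of Finite Simple Groups.
\begin{enumerate}[label=(G\arabic*)]
\item\label{g:two} Every finite simple group $S$ is $2$-generated \cite{AG84}. Hence $|\Aut(S)|\le|S|^2$.
\item\label{g:seress} If a primitive group of degree $m>32$ does not contain $\Alt(m)$, then some subset of its domain has trivial setwise stabilizer \cite{Ser97}.
\item\label{g:burnside} The socle of a $2$-transitive group is either non-Abelian simple and transitive, or elementary Abelian and regular (Burnside; see \cite[Theorem~4.1B]{DM96}).
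\item\label{g:zsig} If $p$ is prime, $e\ge3$, and $p^e\ne64$, then $p$ has multiplicative order $e$ modulo some prime \cite{Zsi92}.
\item\label{g:chain} Every chain of subgroups of $\Sym(m)$ has length less than $2m$ \cite{Bab86}.
\end{enumerate}

\subsection{Pebbling Game}

We treat a group as a structure with the ternary relation $xy=z$ (Version~I of \cite{BS20}). In a round of the \emph{count-free game} on $G$ and $H$, Spoiler picks up a pair of pebbles and places one of them in either group. Duplicator places the other in the other group. Spoiler wins once the pebbles fail to define a partial isomorphism. Spoiler can win with $w$ pebble pairs in $r$ rounds if and only if some sentence with $w$ variables and quantifier depth $r$ distinguishes the groups \cite{IL90}.

In the \emph{bijective game}, Duplicator instead announces a bijection $f\colon G\to H$, and Spoiler pebbles some $g\mapsto f(g)$. Spoiler can follow any count-free strategy here. So upper bounds for the count-free game carry over to WL, to every level of Hella's hierarchy, and to Version~II.

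The \emph{width} of a formula is the largest number of free variables in a subformula. A formula of width $w$ can be rewritten with $w$ variables at the same quantifier depth. Suppose that we substitute formulas for the relation symbols of another formula. Then the depths add, but the new width is at most the \emph{maximum} of the widths involved. Thus definitions of bounded width can be nested any number of times.

\subsection{Coherent Configurations}

A \emph{binary structure} $X=(V,c)$ is a set $V$ with a coloring $c$ of $V^2$, viewed as having one relation for each color. Vertex colors and marked subsets are recorded in the colors of the loops. We call $X$ \emph{rigid} if it has no nontrivial automorphism. Distinct vertices $u,v$ are \emph{twins} if the transposition $(u\,v)$ is an automorphism.

Let $\Cthree$ be first-order logic with three variables and counting quantifiers $\exists^{\ge j}$. We write $\equiv$ for agreement on all $\Cthree$ formulas. The $2$-dimensional WL algorithm computes a \emph{stable coloring} $\chi$ of $V^2$, in which two pairs have the same color if and only if they satisfy the same $\Cthree$ formulas \cite{IL90,CFI92}. The color classes are the \emph{basis relations}. A binary relation is $\Cthree$-definable in $X$ exactly when it is a union of basis relations. The classes of $v\mapsto\chi(v,v)$ are the \emph{fibers}.

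The basis relations form a coherent configuration. Each lies in $T\times U$ for some fibers $T,U$, and its transpose is a basis relation. Moreover, the number of $w$ with $\chi(u,w)=i$ and $\chi(w,v)=j$ depends only on $i$, $j$, and $\chi(u,v)$. For a relation $S$, write $S(u)=\{w:(u,w)\in S\}$. A basis relation $S\subseteq T\times U$ has constant out-degree $|S(u)|$ on $T$, its \emph{valency}, and constant in-degree on $U$. The two agree if $T=U$.

D\"oring \& Neuen \cite{DN26} proved that $2$-dimensional WL stabilizes within $5(k-1)$ rounds on $k$ vertices. So inequivalent $k$-vertex structures, each with a distinguished vertex, differ on a formula of depth $O(k)$. Conjoining such formulas with the statement that there are exactly $k$ vertices gives the following.

\begin{fact}\label{fact:scott}
For every binary structure $X$ on $k$ vertices and every vertex $v$, there is a $\Cthree$ formula $\theta_{X,v}$ of quantifier depth $O(k)$, with counting thresholds at most $k+1$, such that $Y\models\theta_{X,v}(v')$ if and only if $(Y,v')\equiv(X,v)$.
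\end{fact}

Only our depth bounds rely on \cite{DN26}. The earlier bound of \cite{LPS19} would give depth $O(\log n\log\log n)$ in Theorem~\ref{thm:main}.

\section{Identifying Graphs with Constantly Many Vertex Colors}\label{sec:graphs}

Let $\Lambda=\{0,1\}^{60}\times\{1,2,*\}$. We call the last entry of an element of $\Lambda$ its \emph{tag}. Since $|\Lambda|^2<2^{124}$, the following implies Theorem~\ref{thm:graphs}.

\begin{thm}\label{thm:labels}
For every binary structure $X=(V,c)$ there are labelings $\lambda,\mu\colon V\to\Lambda$ such that $X^+=(X,\lambda,\mu)$ has the following property. Whenever $(X^+,v)\equiv(Y,v')$, some isomorphism $X^+\to Y$ sends $v$ to $v'$.
\end{thm}

\subsection{Ordering Neighborhoods}

Fix $X$ with stable coloring $\chi$. For fibers $T,U$ and $u,v\in T$, let
\[
\delta_U(u,v)=|\{w\in U:\chi(u,w)\ne\chi(v,w)\}|.
\]
We say that these vertices $w$ \emph{distinguish} $u$ and $v$. The function $\delta_U$ satisfies the triangle inequality and depends only on $\chi(u,v)$. If $u\neq v$, then $\delta_T(u,v)\ge2$, since $u$ and $v$ themselves distinguish the pair.

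Given $A_1,\dots,A_{60}\subseteq U$, the \emph{signature} of $u\in T$ is the list of the numbers $|S(u)\cap A_j|$, over all $j$ and all basis relations $S\subseteq T\times U$. Once the sets $A_j$ are marked, vertices with different signatures lie in different fibers.

\begin{lem}\label{lem:hash}
Let $T,U$ be fibers with $|T|\le2|U|$, and let $\delta\ge2$. Let $Z\subseteq T^2$ be a union of basis relations with $|Z(u)|\le\delta^{22}$ for all $u$, and with $\delta\le\delta_U(u,v)\le2\delta$ for all $(u,v)\in Z$. Then there are $A_1,\dots,A_{60}\subseteq U$ for which the two vertices of each pair in $Z$ have different signatures.
\end{lem}

\begin{proof}
Regard the colors as distinct real numbers, and choose the $A_j$ independently and uniformly at random. For $(u,v)\in Z$, let $E_{uv}$ be the event that
\[
\sum_{w\in A_j}\bigl(\chi(u,w)-\chi(v,w)\bigr)=0\qquad\text{for all }j.
\]
If $u$ and $v$ have the same signature, then $E_{uv}$ occurs. By the Littlewood--Offord bound of Erd\H{o}s \cite{Erd45}, a uniformly random subset of a list of $N$ nonzero reals has sum zero with probability at most $\binom{N}{\lfloor N/2\rfloor}2^{-N}\le N^{-1/2}$. Hence $\Pr[E_{uv}]\le\delta^{-30}$.

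The event $E_{uv}$ depends only on the choices made at the at most $2\delta$ vertices of $U$ that distinguish $u$ and $v$. By coherence, all vertices of $U$ distinguish the same number of pairs in $Z$. This number is at most $2\delta|Z|/|U|\le4\delta^{23}$. So each event shares a vertex with at most $8\delta^{24}$ events, itself included. As $\mathrm{e}\cdot\delta^{-30}\cdot8\delta^{24}<1$, the Lov\'asz Local Lemma \cite[Corollary~5.1.2]{AS16} gives a choice for which no event occurs.
\end{proof}

Suppose that some subsets of $V$ have been marked, and let $\chi^*$ be the resulting stable coloring. An undirected loopless graph $F$ on $V$ is \emph{locally ordered} if it is a union of basis relations of $\chi^*$, and $\chi^*(p,p')\ne\chi^*(p,p'')$ whenever $p'\neq p''$ are neighbors of $p$ in $F$. This property survives when more sets are marked.

\begin{lem}\label{lem:arrow}
Suppose that $X$ has no twins, and let $T$ be a fiber with $|T|\ge2$. Then there is a fiber $U$ with $|U|\ge2$, possibly equal to $T$, and there are $60$ subsets of $U$, with the following property. Once these subsets are marked, there is a locally ordered graph $F_T$, with all its edges inside $T\cup U$, in which every vertex of $T$ has a neighbor.
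\end{lem}

\begin{proof}
We have two cases.

\medskip\noindent\textbf{Case 1:} $\delta_T(u,v)>2$ for all distinct $u,v\in T$. We take $U=T$. Let $R\subseteq T^2$ be a non-diagonal basis relation of least valency $d$, and consider the undirected graph $R\cup R^{\top}$ on $T$. Among pairs of distinct vertices in a common component of this graph, choose $(u,v)$ minimizing $\delta:=\delta_T(u,v)$. Let $Q$ be the basis relation containing $(u,v)$, and let $q\ge d$ be its valency.

We first claim that $d<3\delta$. Suppose that $3\delta\le d$. Call $w\in T$ \emph{exceptional} for $p\in T$ if $\chi(x,w)\ne\chi(p,w)$ for more than $q/3$ of the vertices $x\in Q(p)$. Each $x\in Q(p)$ has $\delta_T(p,x)=\delta$, so fewer than $3\delta\le d$ vertices are exceptional for $p$. The exceptional pairs form a union of basis relations. By the choice of $d$, no vertex other than $p$ is exceptional for $p$.

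Now $|Q(u)\mathbin{\triangle}Q(v)|\le\delta\le q/3$, so $|Q(u)\cap Q(v)|\ge5q/6>2q/3$. Hence for each $w\in T\setminus\{u,v\}$, some $x\in Q(u)\cap Q(v)$ satisfies $\chi(u,w)=\chi(x,w)=\chi(v,w)$. This gives $\delta=2$, a contradiction. The claim follows.

Next we bound $q$. Distance in $R\cup R^\top$ is determined by $\chi$. So the balls of radius $r$ have a common size $b(r)$, and $b(r+r')\le b(r)b(r')$. Let $\rho$ be the distance from $u$ to $v$, and put $r=\lfloor(\rho-1)/2\rfloor$. A vertex within distance $r$ of $u$ is farther than $r$ from $v$, so it distinguishes them. Thus $b(r)\le\delta$. All of $Q(u)$ is at distance $\rho\le2r+2$ from $u$, and so
\[
q\le b(r)^2b(1)^2\le\delta^2(2d+1)^2\le36\delta^4\le\delta^{10}.
\]

Let $F_T=Q\cup Q^\top$, and let $Z$ consist of the pairs of distinct vertices that have a common neighbor in $F_T$. Then $|Z(p)|\le4q^2\le\delta^{22}$ for all $p$. Each pair in $Z$ lies in one component of $R\cup R^\top$, so $\delta_T\ge\delta$ on $Z$. By the triangle inequality, $\delta_T\le2\delta$ on $Z$. The sets from Lemma~\ref{lem:hash} make $F_T$ locally ordered.

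\medskip\noindent\textbf{Case 2:} $\delta_T(u,v)=2$ for some $u,v\in T$. The rows of $u$ and $v$ in $\chi|_{T^2}$ contain the same multiset of colors, which forces $\chi(u,v)=\chi(v,u)$. So $\delta_T(u,v)=2$ says exactly that $(u\,v)$ preserves $\chi|_{T^2}$. Together with equality, this is an equivalence relation on $T$. It is a union of basis relations, so its classes have a common size $m\ge2$. Every permutation of a class preserves $\chi|_{T^2}$, so the pairs of distinct equivalent vertices form a single basis relation $Q$.

Let $C$ be the class of $u$ and $v$. They are not twins in $X$, so they are distinguished by a vertex $w$ in some fiber $U\ne T$. In particular, $|U|\geq2$. At least two colors occur among the $\chi(x,w)$ with $x\in C$. Choose one that occurs $s$ times, where $1\le s\le m/2$, and let $S\subseteq T\times U$ be its basis relation. Let $t$ be the valency of $S$ and $a$ its in-degree, so that $t|T|=a|U|$.

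For $(x,x')\in Q$, the numbers $\eta=|S(x)\setminus S(x')|$ and $\delta=\delta_U(x,x')$ do not depend on the pair. By coherence, each vertex of $S(x)$ is $S$-related to exactly $s$ members of the class of $x$. Double counting gives $(m-1)\eta=t(m-s)$. Therefore $\eta>t/2$ and
\[
\delta\ge2\eta\ge\max\{2,t\}.
\]

Let $M$ be the $T\times U$ incidence matrix of $S$. The entry $(MM^\top)_{xy}=|S(x)\cap S(y)|$ depends only on $\chi(x,y)$. For $(x,x')\in Q$ and standard basis vectors $e_x,e_{x'}$, it follows that
\[
MM^\top(e_x-e_{x'})=\eta\,(e_x-e_{x'}).
\]
These eigenvectors span a space of dimension $|T|(1-1/m)\ge|T|/2$. Hence $|U|\ge\operatorname{rank}M\ge|T|/2$, and so $a\le2t$.

Suppose that $a=1$. Then the sets $S(x)$ are pairwise disjoint. Mark one vertex in each, and let $F_T$ join $x$ to the marked vertex of $S(x)$. This is a definable matching, so it is locally ordered.

Suppose that $a\ge2$. Then $S(x)$ meets $S(y)$ for some $x\ne y$. Every $x'\ne y$ in the class of $x$ has $\chi(x',y)=\chi(x,y)$. So $S(x')$ meets $S(y)$ for all $m$ members $x'$ of this class. At most $ta$ vertices have this property, whence $m\le ta\le2\delta^2\le\delta^3$. Apply Lemma~\ref{lem:hash} with $Z=Q$, and take $F_T=Q$. Two distinct neighbors of a vertex form a pair in $Q$, so $F_T$ is locally ordered.
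\end{proof}

Lemma~\ref{lem:arrow} spends bits on $U$ in order to cover $T$. We now arrange that every vertex on which bits are spent is itself covered.

\begin{prop}\label{prop:cycle}
Suppose that $X$ has no twins and has a fiber of size at least $2$. Then there is a nonempty union of fibers $W$, and there are $60$ subsets of $W$, such that once these are marked there is a locally ordered graph whose non-isolated vertices are exactly those of $W$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:arrow} gives a map $T\mapsto U$ from the set of fibers of size at least $2$ to itself. Let $W$ be the union of the fibers on one cycle of this map. Each of them is the image of exactly one fiber on the cycle, and so receives one list of $60$ subsets. Take the unions of these lists term by term. As fibers are definable, the original subsets can be recovered.

Let $F$ be the union of the graphs $F_T$ along the cycle. If two edges at a vertex have the same color, then they lie in the same $F_T$, and so they coincide.
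\end{proof}

\subsection{Contraction}

\begin{proof}[Proof of Theorem~\ref{thm:labels}]
We use induction on $|V|$. If every fiber is a singleton, then every vertex is definable, and any labelings will do.

Otherwise, we partition $V$ into \emph{blocks}. The union $W$ of the blocks of size at least $2$ will be nonempty and $\Cthree$-definable in $X$. We first define $\lambda$ on $W$. In each block inside $W$, one vertex gets tag $1$, one gets tag $2$, and the rest get tag $*$. The \emph{root} of a block is its vertex with tag $1$, or its only vertex. We also define a structure $X'=(V',c')$ on the set of roots.

\medskip\noindent\textbf{Case 1:} $X$ has twins. Being equal or twins is a $\Cthree$-definable equivalence relation, and we take its classes as blocks. The $60$ bits of $\lambda$ are zero on $W$. For distinct roots, put $c'(r,r')=c(r,r')$. Let $c'(r,r)$ record $c(r,r)$, the size of the block, and the common color of its pairs of distinct vertices.

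\medskip\noindent\textbf{Case 2:} $X$ has no twins. Take $W$ and a graph $F$ from Proposition~\ref{prop:cycle}, and let the bits of $\lambda$ encode the $60$ sets. The blocks are the components of $F$, including the isolated vertices.

Let $\chi^*$ be the stable coloring of $(X,\lambda|_W)$. We claim that $v\mapsto\chi^*(r,v)$ is injective on the block of each root $r$. Take a path in $F$ from $r$ to $v$. If $\chi^*(r,v')=\chi^*(r,v)$, then by coherence there is a walk from $r$ to $v'$ with the same sequence of colors. Since $F$ is locally ordered, the two walks coincide, and $v'=v$.

Enumerate each block as $r=r_1,r_2,\dots$, listing the non-roots according to a fixed order on the colors $\chi^*(r,\cdot)$. For each $i$, the relation $\{(r,r_i)\}$ is a union of basis relations of $\chi^*$, so it is $\Cthree$-definable. Let $c'(r,r')$ record the matrix $(c(r_i,r'_j))_{i,j}$, together with the values of $\lambda$, in order, on those of the two blocks that lie in $W$.

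\medskip
In both cases, $V'$ and the colors of $X'$ are $\Cthree$-definable in $(X,\lambda|_W)$. In Case~2 this holds because a composition of binary relations can be written with three variables.

Since $|V'|<|V|$, induction gives labelings $\lambda',\mu'$ of $X'$. Outside $W$, put $\lambda=\lambda'$ and $\mu=\mu'$. For a block inside $W$ with root $r$, and with vertex $s$ of tag $2$, put
\begin{equation}\label{eq:store}
\mu(r)=\lambda'(r),\qquad\mu(s)=\mu'(r).
\end{equation}
Give $\mu$ a fixed default value on the remaining vertices. Now all of $X'^{+}=(X',\lambda',\mu')$ is $\Cthree$-definable in $X^+$.

Suppose that $(X^+,v)\equiv(Y,v')$, and evaluate the same formulas in $Y$. The following statements are $\Cthree$ sentences, so they pass from $X^+$ to $Y$:
\begin{itemize}
\item the blocks form a partition, with roots, tags, and default values as described;
\item the blocks are the twin classes of the underlying unlabeled structure (Case~1), or are enumerated by the relations $\{(r,r_i)\}$ (Case~2);
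\item the roots carry colors and labels that record the data described above.
\end{itemize}
We obtain a labeled structure $Y'$ on the roots of $Y$. Let $r$ and $r'$ be the roots of the blocks of $v$ and $v'$. Substituting definitions into $\Cthree$ formulas shows that $(X'^+,r)\equiv(Y',r')$. By induction, some isomorphism $X'^+\to Y'$ sends $r$ to $r'$.

Lift it block by block, preserving tags in Case~1 and positions in Case~2. The lift preserves $c$ and $\lambda|_W$ by the definition of $c'$. It preserves the other labels because they are determined by $\lambda'$ and $\mu'$. Finally, $v$ and $v'$ have the same tag or position, so we can choose the lift to send $v$ to $v'$.
\end{proof}

\section{Descriptive Complexity of Semisimple Groups}

Fix a semisimple group $G$ of order $n\ge2$. Let $\Omega$ be the set of factors of $\Soc(G)$, so that $|\Omega|\le\log_2n$. Let $\cN$ be the set of minimal normal subgroups. Let $D$ be the set of non-identity elements that lie in some factor, and put $D_N=D\cap N$ for $N\in\cN$. The sets $D_N$ are invariant under conjugation and partition $D$. The action of $G$ on $D$ is faithful.

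We will choose $O(1)$ elements of $G$ as \emph{parameters}. In this section, \emph{definable} means defined from the parameters by a first-order formula of width $O(1)$ and quantifier depth $O(\log n)$, with absolute constants. The formulas may depend on $G$, and their length is unrestricted. In particular, arbitrary Boolean combinations of formulas in the same $O(1)$ free variables are allowed.

\subsection{Preliminaries}

Splitting a product in half defines a product of at most $n$ terms with bounded width and depth $O(\log n)$. So we can define the value of any fixed word of length at most $n$, as well as the subgroup generated by a definable set.

An element $z\ne1$ lies in a minimal normal subgroup if and only if it lies in the normal closure of every nontrivial element of its own normal closure. This defines $\Soc(G)$ and the partition of its minimal normal subgroups. The same test, with conjugation restricted to $\Soc(G)$, defines $D$ and the relation of lying in the same factor. We represent a factor $S$ by any of its nontrivial elements. The component $z_S$ of $z\in\Soc(G)$ is definable, as the unique $s\in S$ such that $s^{-1}z$ centralizes $S$.

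Every subset of $\Omega$ is the support $\{S:z_S\ne1\}$ of some $z\in\Soc(G)$. So $O(1)$ parameters can store $O(1)$ bits on every factor. Supports also let us count.

\begin{lem}\label{lem:count}
Let $X$ be a binary structure whose vertices are disjoint nonempty subsets of $\Omega$. Suppose that its vertices and colors are definable, possibly using $O(1)$ further free variables. Then each formula $\theta_{X,v}$ of Fact~\ref{fact:scott} translates into a first-order formula over $G$ of width $O(1)$ and depth $O(\log n)$.
\end{lem}

\begin{proof}
Write $u\in z$ if $z$ is in the socle and its support meets the vertex $u$. Then every set of vertices is represented by some $z$. Let $|z|\ge1$ mean that some vertex $u$ has $u\in z$. For $j\geq2$, let $|z|\ge j$ mean that there are $z_1,z_2$ representing disjoint subsets of the set represented by $z$, with $|z_1|\ge\lfloor j/2\rfloor$ and $|z_2|\ge\lceil j/2\rceil$. Replace each $\exists^{\ge j}u\,\varphi$ by
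\[
\exists z\,\bigl(|z|\ge j\ \wedge\ \forall u\,(u\in z\to\varphi)\bigr).
\]
The width is bounded. Each quantifier of $\theta_{X,v}$ contributes $O(1)$ to the depth. The side formulas contribute $O(\log n)$, but only once along each branch.
\end{proof}

This translation is correct in any group in which the formulas define a binary structure and every set of its vertices is represented.

We also need two facts from group theory.

\begin{lem}\label{lem:twotrans}
A $2$-transitive group $P$ of degree greater than $64$ has a transitive subgroup generated by two elements.
\end{lem}

\begin{proof}
By \ref{g:two} and \ref{g:burnside}, the socle will do unless it is a regular subgroup $V\cong\mathbb{F}_p^e$ with $e\ge3$. In that case, take a prime $r$ as in \ref{g:zsig}. A point stabilizer is transitive on $p^e-1$ points, so it contains an element $h$ of order $r$. Every nontrivial irreducible $\mathbb{F}_p\langle h\rangle$-module has dimension $e$, so $h$ acts irreducibly on $V$. Thus $\langle h,v\rangle$ contains $V$ for any nontrivial $v\in V$.
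\end{proof}

\begin{lem}\label{lem:global}
There is an element $g\in G$ with the following property. Let $T\cong\Alt(m)$, with $m\ge7$, be a simple direct factor of a chief factor of $G$. Let $\ell\ge1$ be least such that $g^\ell$ normalizes $T$. Then $g^\ell$ induces an element of $\Aut(T)\cong\Sym(m)$ with at most two cycles, counting fixed points.
\end{lem}

\begin{proof}
By the Jordan--H\"older theorem for groups with operators, it suffices to treat the factors of one chief series $G=G_0>G_1>\cdots$. Start with $g=1$ and work from the top down. Replacing $g$ by $xg$ with $x\in G_{i-1}$ does not change its action on the chief factors above $G_{i-1}$.

Suppose that $G_{i-1}/G_i$ is a power of $\Alt(m)$ with $m\geq7$. Choose one simple factor $T$ from each $\langle g\rangle$-orbit. Take $x$ to have a component $x_T$ in each chosen $T$, and trivial components elsewhere. Then $xg$ permutes the simple factors as $g$ does, and $(xg)^\ell$ acts on $T$ as $x_Tg^\ell$. By choosing $x_T$, we can make this any element of a coset of $\Alt(m)$ in $\Sym(m)$. Each such coset contains an $m$-cycle or an $(m-1)$-cycle. On the other factors in the orbit of $T$, the induced automorphisms are conjugate to this one under powers of $xg$, so they have the same cycle type.
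\end{proof}

\subsection{Coordinates on the Minimal Normal Subgroups}

For each orbit $\Delta$ of $G$ on $\Omega$, fix an unrefinable chain of $G$-invariant partitions, running from the singletons (level $0$) up to $\{\Delta\}$. We call the parts \emph{nodes}. They form a forest under inclusion. A node of positive level has at least two children, and its stabilizer acts primitively on them.

\begin{lem}\label{lem:storage}
Assign $O(1)$ bits to every node. There are $O(1)$ parameters from which, for each $i$, the relation ``lie in a common node of level $i$'' and the bits of that node are definable.
\end{lem}

\begin{proof}
We use the device of \eqref{eq:store}. In each orbit, choose one \emph{reference node} at each positive level. Among the children of each node, tag one with $1$, one with $2$, and the rest with $*$. Let $\lambda(B)$ consist of the bits of $B$, its tag, and a flag saying whether its parent is a reference node.

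Define $\mu$ from the top down. The child of $B$ with tag $1$ receives the value $\lambda(B)$, and the child with tag $2$ receives $\mu(B)$. All other values are arbitrary. The parameters store $\lambda$ and $\mu$ at level $0$.

Suppose that the nodes of level $i-1$ have been defined, with their values of $\lambda$ and $\mu$. In each orbit, the reference node of level $i$ is the union of the flagged nodes of level $i-1$. Two factors lie in a common node of level $i$ if and only if some element of $G$ conjugates both into one reference node of that level. We read $\lambda$ and $\mu$ for the new node from its children with tags $1$ and $2$. Each level adds $O(1)$ to the depth, and the width stays bounded.
\end{proof}

\begin{prop}\label{prop:coords}
There are $O(1)$ parameters, and a numbering of each $D_N$ by $1,\dots,|D_N|$, such that for every $j$ the set of elements numbered $j$ is definable.
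\end{prop}

\begin{proof}
Choose generators $x_S,y_S$ for each $S\in\Omega$. Our parameters are $x=\prod_Sx_S$, $y=\prod_Sy_S$, the element $g$ of Lemma~\ref{lem:global}, and those of Lemma~\ref{lem:storage} for the bits chosen below.

For each node $B$ in an orbit $\Delta$, we construct a formula $\nu_B(u)$ that holds for $u\in\Delta$ if and only if $u\in B$. Its behavior on other orbits does not matter. We work from the top down, starting with the true formula for $B=\Delta$.

Let $B$ have level $i\ge1$. Let $\Gamma$ be its set of children, let $m=|\Gamma|$, and let $P\le\Sym(\Gamma)$ be the primitive group induced by the stabilizer of $B$. From a free variable $u\in B$ we can define $B$, its stabilizer, $\Gamma$, and $\Delta$. We must single out each member of $\Gamma$, and may place $O(1)$ bits on each member to do so. Let $\overline G$ be the group induced by $G$ on the nodes of level $i-1$ in $\Delta$. Let $K\unlhd\overline G$ be the kernel of its action on the nodes of level $i$.

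\medskip\noindent\textbf{Case 1:} $K=1$. Mark one child $p\in\Gamma$. Any child has the form $p^h$ with $h\in G$. It is the image of $p$ under every element that permutes the nodes of level $i$ in $\Delta$ as $h$ does. The latter condition can be written using the formulas $\nu_C$ for these nodes $C$.

\medskip
In the remaining cases $K\neq1$, and we define a rigid binary structure $X$ on $\Gamma$. This suffices. Indeed, add the labels of Theorem~\ref{thm:labels} to the bits of the children. By rigidity, $\theta_{X^+,p}$ holds in $X^+$ only at $p$, and Lemma~\ref{lem:count} translates it into the language of groups.

\medskip\noindent\textbf{Case 2:} $m\le64$. Give the children distinct labels.

\medskip\noindent\textbf{Case 3:} $m>64$ and $P$ is not $2$-transitive. Mark an ordered pair of distinct children. Its $P$-orbit $O\subseteq\Gamma^2$ is definable. The automorphism group of $(\Gamma,O)$ contains $P$, so it is primitive. It is not $2$-transitive, so it does not contain $\Alt(\Gamma)$. By \ref{g:seress}, marking a suitable subset makes $(\Gamma,O)$ rigid.

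\medskip\noindent\textbf{Case 4:} $m>64$, and $P$ is $2$-transitive but does not contain $\Alt(\Gamma)$. By \ref{g:seress}, some $A\subseteq\Gamma$ has trivial stabilizer in $P$. By Lemma~\ref{lem:twotrans}, some $\sigma,\tau\in P$ generate a transitive group. Mark $A$, $A^\sigma$, $A^\tau$, and one child. Then $\sigma$ is definable as the unique element of $P$ that takes $A$ to $A^\sigma$, and likewise $\tau$. The graphs of $\sigma$ and $\tau$, with the marked child, form a rigid structure.

\medskip\noindent\textbf{Case 5:} $m>64$ and $P\ge\Alt(\Gamma)$. Let $M\le K$ be a minimal normal subgroup of $\overline G$. It moves a child of some node of level $i$. By normality and transitivity, it moves a child of $B$. So it induces a nontrivial normal subgroup of $P$, which must contain $\Alt(\Gamma)$. As $M$ is a direct power of a simple group, it is a power of $\Alt(m)$. Exactly one of its simple factors, say $T$, acts nontrivially on $\Gamma$, and $T$ acts as $\Alt(\Gamma)$.

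Now $M$ is a chief factor of $G$. Let $\gamma=g^\ell$, with $\ell$ as in Lemma~\ref{lem:global}. Then there is a permutation $\pi$ of $\Gamma$, with at most two cycles, such that the point stabilizers satisfy $(T_p)^\gamma=T_{\pi(p)}$. We claim that
\[
\pi(p)\text{ is the unique }p'\in\Gamma\text{ with }K_{p'}=K_{p^\gamma}.
\]
The group $T=T^\gamma$ also acts as the alternating group on $\Gamma^\gamma$, and $T_{p^\gamma}=T_{\pi(p)}$. This subgroup fixes exactly one point in each of $\Gamma$ and $\Gamma^\gamma$. The group $K$ preserves both sets and normalizes $T$. So an element of $K$ fixes $\pi(p)$ if and only if it normalizes $T_{\pi(p)}$, if and only if it fixes $p^\gamma$. Conversely, $K_{p'}=K_{p^\gamma}$ implies $T_{p'}=T_{\pi(p)}$, and so $p'=\pi(p)$. This proves the claim.

The preimage of $K$ in $G$ is definable, and so is $\gamma$. Hence $\pi$ is definable. Mark one child on each cycle of $\pi$, using different marks. The graph of $\pi$ then becomes rigid.

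\medskip
For a child $B'$ of $B$, let $\nu_{B'}$ be the conjunction of $\nu_B$ with the formula just found. In Cases~2--5, that formula has depth $O(\log n)$ and does not involve any $\nu_C$. In Case~1, it uses the formulas $\nu_C$ of the level above under $O(1)$ quantifiers. So every $\nu_B$ has bounded width and depth $O(\log n)$. Each node has at most one parent, so it has received only $O(1)$ bits.

Every $s\in S$ is a word of length at most $n$ in the components $x_S,y_S$. Combining this with $\nu_{\{S\}}$, we obtain for each $N$ and each $s\in D_N$ a formula that holds for $s$ and for no other element of $D_N$. Define the \emph{profile} of an element of $D$ to be the set of those formulas, over all $N$ and $s$, that it satisfies. Elements of the same $D_N$ have distinct profiles. Fix a linear order on the profiles, and number each $D_N$ in increasing order. The number of $s\in D_N$ is determined by its profile and by the set of profiles that occur in $D_N$. It is therefore definable with one more quantifier.
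\end{proof}

\subsection{Main Results}

Through the numbering, each $h\in G$ induces a permutation $h_N\in\Sym(|D_N|)$. Let $G_N$ be the group of these permutations. For any fixed permutation $\pi$, the condition $h_N=\pi$ is definable as a relation between $h$ and $N$. Hence so is the condition $G_N=L$, for any fixed permutation group $L$.

For every $d$ and every $L\le\Sym(d)$, fix once and for all a chief series $L=L_0>\dots>L_\ell=1$. Fix also left transversals $R_i\ni1$ of $L_i$ in $L_{i-1}$. Each element of $L$ is uniquely a product $t_1\cdots t_\ell$ with $t_i\in R_i$, and we call $t_i$ its $i$th \emph{digit}. If $a^{-1}b\in L_{i-1}\setminus L_i$, then $a$ and $b$ differ in their $i$th digit.

Given a set $I_N$ of digit positions for $G_N$, put $J_N=\prod_{i\in I_N}R_i$. Let $\iota_N(h)\in J_N$ list the digits of $h_N$ in these positions.

\begin{lem}\label{lem:info}
The sets $I_N$ can be chosen so that:
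\begin{enumerate}[label=(\alph*)]
\item the map $(\iota_N)_{N\in\cN}\colon G\to\prod_NJ_N$ is a bijection;
\item if $g(N,a)$ denotes the element with $\iota_N=a$ and $\iota_{N'}=(1,\dots,1)$ for all $N'\ne N$, then the elements $g(N,a)$, for $N\in\cN$ and $a\in J_N$, generate $G$.
\end{enumerate}
\end{lem}

\begin{proof}
List $\cN$ as $N_1,\dots,N_s$. Let $K_j$ be the kernel of the action on $D_{N_1}\cup\dots\cup D_{N_j}$, so that $K_0=G$ and $K_s=1$. The image $A\cong K_{j-1}/K_j$ of $K_{j-1}$ in $L=G_{N_j}$ is normal in $L$. Put
\[
I_{N_j}=\{i:A\cap L_{i-1}\not\le L_i\}.
\]
For these $i$ we have $(A\cap L_{i-1})L_i=L_{i-1}$, because the series is a chief series. Hence $|J_{N_j}|=|K_{j-1}:K_j|$, and $\prod_N|J_N|=n$.

Suppose that $h^{-1}h'\in K_{j-1}\setminus K_j$. Its image in $L$ is a nontrivial element of $A$, so it lies in $L_{i-1}\setminus L_i$ for some $i\in I_{N_j}$. Thus $\iota_{N_j}(h)\ne\iota_{N_j}(h')$. The map in (a) is therefore injective, and so bijective.

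Taking $h=1$ in the same argument shows that $g(N_j,a)\in K_{j-1}$. As $\iota_{N_j}$ is constant on cosets of $K_j$, these $|J_{N_j}|$ elements form a transversal of $K_j$ in $K_{j-1}$. This gives (b).
\end{proof}

The sets $I_N$ depend on an ordering of $\cN$, which we cannot afford to store. We can, however, store the sets themselves. Call $(G_N,I_N)$ the \emph{type} of $N$.

\begin{lem}\label{lem:types}
With three more parameters, the members of $\cN$ of any given type form a definable set.
\end{lem}

\begin{proof}
Let $N\cong S^m$ and $L=G_N$. Then $L$ embeds in $\Aut(S)\wr\Sym(m)$. By \ref{g:two} and \ref{g:chain}, its chief length satisfies
\[
\ell\le2m\log_2|S|+2m\le3\log_2|N|.
\]
The group $N$ maps isomorphically onto $\Soc(L)$. So for each $L$ that occurs, we can fix an injection from the subsets of $\{1,\dots,\ell\}$ into $\Soc(L)^3$. Choose $z_1,z_2,z_3\in\Soc(G)=\prod_NN$ such that, for every $N$, the triple $((z_1)_N,(z_2)_N,(z_3)_N)$ encodes $I_N$. Both $G_N$ and this triple are definable.
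\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the parameters of Proposition~\ref{prop:coords} and Lemma~\ref{lem:types}. The conditions $\iota_N(h)=a$ and $h=g(N,a)$ are now definable. Let $X$ be the binary structure on $\cN$ in which the color of $(N,N')$ consists of the types of $N$ and $N'$, together with the function
\[
J_N\to G_{N'},\qquad a\mapsto g(N,a)_{N'}.
\]
Each color is definable, by a conjunction over $a$. Let $X^+$ be the labeled structure from Theorem~\ref{thm:labels}, and store its labels in $O(1)$ further parameters. Fix a vertex $v$ of $X^+$.

Let $\Phi$ assert that there exist parameters for which our formulas satisfy the conditions below. We call the sets that play the role of the $D_N$ \emph{classes}.
\begin{enumerate}[label=(\roman*)]
\item The classes are pairwise disjoint and invariant under conjugation. Only the identity centralizes all of them. Each is numbered bijectively by an initial segment of the positive integers.
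\item Each class has exactly one type $(L,I)$, which is among the types occurring in $G$. Its size is the degree of $L$, and every group element acts on it as an element of $L$.
\item Distinct group elements differ in $\iota_N$ for some class $N$. For each class $N$ and each $a\in J_N$, there is an element with $\iota_N=a$ and with $\iota_{N'}$ trivial for all other classes $N'$.
\item The empty set of classes is represented, in the sense of Lemma~\ref{lem:count}. Adding one class to a represented set gives a represented set.
\item The formulas for the colors and labels define a labeled binary structure on the classes. Some vertex of it satisfies the translation of $\theta_{X^+,v}$.
\end{enumerate}
Each condition has bounded width and depth $O(\log n)$, and there are $O(1)$ parameters. So $\Phi$ can be written with $O(1)$ variables and depth $O(\log n)$. By construction, $G\models\Phi$.

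Suppose that a finite group $H$ satisfies $\Phi$, and fix witnessing parameters. By (i)--(iii), $H$ acts faithfully on its numbered classes, and it has well-defined elements $h(N,a)$ analogous to the $g(N,a)$. By (iv), every set of classes is represented, so the translation in (v) is correct in $H$. By Fact~\ref{fact:scott} and Theorem~\ref{thm:labels}, there is an isomorphism $\varphi$ from $X^+$ to the structure defined in $H$.

Map the element numbered $j$ in $D_N$ to the element numbered $j$ in $\varphi(N)$. This is a bijection from $D$ to the union of the classes of $H$. Since $\varphi$ preserves colors, it carries the permutation induced by $g(N,a)$ to the one induced by $h(\varphi(N),a)$. Both actions are faithful, and the $g(N,a)$ generate $G$. So $G$ embeds in $H$. Finally, $\varphi$ preserves types, and so (iii) gives $|H|\le\prod_N|J_N|=|G|$. Thus $H\cong G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ac}]
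A group is semisimple if and only if every non-identity element fails to commute with one of its conjugates. This is an $\mathsf{AC}^0$ test. Now fix the number $w$ of pebbles from Theorem~\ref{thm:main}. The count-free game has polynomially many positions. The positions from which Spoiler wins in $r+1$ rounds are computed from those for $r$ rounds by a uniform $\mathsf{AC}^0$ circuit (cf.\ \cite{GV06}). It suffices to iterate this $O(\log n)$ times.
\end{proof}

We close with the lower bound on rounds, which is a standard composition argument.

\begin{prop}\label{prop:lower}
For infinitely many $n$, there are non-isomorphic semisimple groups of order $n$ on which Spoiler needs $\Omega(\log\log n)$ rounds to win the count-free game, with any number of pebbles.
\end{prop}

\begin{proof}
The simple groups $S=\Alt(8)$ and $S'=\mathrm{PSL}_3(4)$ are non-isomorphic, and both have order $q=20160$. Let $m=q^r$, and compare $S^m\times(S')^{m+1}$ with $S^{m+1}\times(S')^m$. Here $n=q^{2m+1}$, so $r=\Theta(\log\log n)$.

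Duplicator plays separately on the two direct factors. On $S^m$ and $S^{m+1}$, she maintains the following after $j\le r$ rounds. For each $t\in S^j$, the numbers of coordinates at which the $j$ chosen elements take the values $t$ are either equal on the two sides, or both at least $q^{r-j}$.

A new element splits each such set of coordinates into $q$ parts. If the two sets have equal size, she copies the split. Otherwise, she copies the sizes of the parts smaller than $q^{r-j-1}$, and gives each other part at least $q^{r-j-1}$ coordinates. Throughout $r$ rounds, the same tuples $t$ occur on both sides, so the chosen elements satisfy the same equations. She plays in the same way on the powers of $S'$.
\end{proof}

\section{Conclusion}

We have shown that count-free Weisfeiler--Leman of constant dimension identifies every group without Abelian normal subgroups, in $O(\log n)$ rounds. Several questions remain.

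\begin{question}
Do $O(1)$ variables and quantifier depth $O(\log\log n)$ suffice for semisimple groups? This would match Proposition~\ref{prop:lower}. With counting, do $O(1)$ pebbles and $O(1)$ rounds suffice in the $1$-ary Version~II game, as they do in the $2$-ary game?
\end{question}

\begin{question}
What is the exact WL dimension of semisimple groups? What is the least number of colors for which Theorem~\ref{thm:graphs} holds?
\end{question}

\begin{question}
Does Theorem~\ref{thm:graphs} extend to relational structures of each fixed arity, with the dimension and the number of colors depending only on the arity?
\end{question}

\end{document}
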